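\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ep}{Ep}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Additive continuity of the renormalized volume]{A short proof of the additive continuity of the renormalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vargas Pallete's theorem that the renormalized volume is additively continuous under geometric limits of convex co-compact hyperbolic $3$-manifolds with incompressible boundary. We then recover the value of its infimum and the description of all minimizing sequences. The proofs use no asymptotic analysis at the cusps and construct no comparison sequence by combination or filling.
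\end{abstract}
\maketitle

\section{Introduction}

The renormalized volume $V_R$ assigns a finite number to a geometrically finite hyperbolic $3$-manifold of infinite volume \cite{KS08,GMR}. Let $M$ be convex co-compact with incompressible boundary. Vargas Pallete \cite{VP17} showed that a sequence of structures on $M$ along which $V_R$ converges breaks up, after passing to a subsequence, into finitely many geometrically finite limits whose renormalized volumes add up to the limiting value. He deduced that $\inf V_R=\frac{v_3}{2}\Vert DM\Vert$, and that minimizing sequences split along essential cylinders into pieces with totally geodesic boundary. We reprove both results, as Theorems \ref{continuity} and \ref{infimum}.

In \cite{VP17}, as in the earlier \cite{VP16}, continuity is obtained by adapting the analysis of Guillarmou, Moroianu and Rochon \cite{GMR}, which follows the uniformizing factor and a Hamilton--Jacobi equation into a forming cusp. Minimizing sequences are then compared with sequences built from Klein--Maskit combinations and Dehn fillings of infinite volume manifolds. Bridgeman, Brock and Bromberg \cite{BBB19} found the value of the infimum independently, by using the Weil--Petersson gradient flow to reduce it to Storm's theorem on convex core volume \cite{Sto07}. None of these results is used here.

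Our strategy is to replace $V_R$ by ordinary volumes. Beyond a universal time $t_0$, the Epstein surfaces of the hyperbolic metric at infinity are the level sets of a function which depends continuously on the limit set. The volumes they enclose at three different times determine $V_R$ linearly, together with the area of the conformal boundary and the $L^2$ norm of the Schwarzian. All three quantities are therefore additive as soon as no volume is lost in the Margulis tubes, which follows from a covering by balls. For a minimizing sequence, Ekeland's penalization \cite{Eke74} makes the Schwarzian small and also rules out pinching. Drilling is then ruled out because the Gromov norm of $DM$ is the same for all terms of the sequence.

Several ingredients have precedents. The volume formula is a form of the expansion in \cite{KS08}; compare \cite{BBPW} for Jordan curves. The convergence of volumes is modelled on the case of convex cores \cite{Tay97,Sto07}. The notion of additive limit and the final doubling come from \cite{VP17}, and the use of structures with small Schwarzian comes from \cite{BBB19}. The ratio of lengths in Lemma \ref{descent} was used by Bridgeman, Bromberg and Vargas Pallete \cite{BBP} to show that the gradient flow does not pinch in the relatively acylindrical case.

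Section \ref{sec:background} fixes notation and lists the facts we quote. Section \ref{sec:cores} proves the volume formula, Section \ref{sec:limits} constructs the limits, and Section \ref{sec:continuity} proves additive continuity. Section \ref{sec:deform} studies minimizing sequences, and Section \ref{sec:consequences} computes the infimum.

\section{Background}\label{sec:background}

Throughout, $M$ is a compact oriented hyperbolizable $3$-manifold whose boundary is non-empty, incompressible, and made of surfaces of genus at least two. The space $QF(M)$ of convex co-compact structures on $M$ is identified with the Teichm\"uller space of $\partial M$ \cite{AB60}. We give it the Teichm\"uller distance $d_T$, whose closed balls are compact. We use freely the basic theory of Kleinian groups \cite{Mar07} and of univalent maps \cite{Pom75}.

For $N=\HH/\Gamma$ we write $\Lambda$ for the limit set, $\Omega$ for its complement, $H$ for its convex hull, $C_N=H/\Gamma$ for the convex core, and $V_C(N)=\vol(C_N)$. The symbol $\Nb_r$ denotes an $r$-neighbourhood. Recall that $N$ is geometrically finite if and only if $\Nb_1(C_N)$ has finite volume \cite{Bow93}, and then so does every $\Nb_r(C_N)$. We call $N$ \emph{admissible} if it is geometrically finite and $\Lambda$ is a continuum, that is, connected and not a point. By incompressibility, every element of $QF(M)$ is admissible.

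If $\Lambda$ is any continuum in the sphere, the components of $\Omega$ are simply connected. Let $\lambda$ be the length element of their hyperbolic metrics, and $\phi$ the Schwarzian derivative of their Riemann maps, viewed as a quadratic differential on $\Omega$. The Kraus--Nehari bound says that $\Vert\phi\Vert:=|\phi|/\lambda^2\le 3/2$. For admissible $N$ put
\[
a(N)=\int_{\Omega/\Gamma}\lambda^2=2\pi|\chi(\Omega/\Gamma)|,\qquad q(N)=\int_{\Omega/\Gamma}\Vert\phi\Vert^2\lambda^2\le\tfrac94a(N).
\]

\textbf{Epstein surfaces.} The visual metric from $x=(z,s)$ in upper half-space is $\nu_x(w)=2s/(s^2+|w-z|^2)$. For $\xi\in\Omega$, let $\Ep_t(\xi)$ be the unique $x$ for which $\log(\nu_x/\lambda)$ has a critical point at $\xi$ with value $t$. Then $t\mapsto\Ep_t(\xi)$ is a unit speed geodesic ending at $\xi$. The hyperbolic metric pulls back to $dt^2+\mathrm I_t$, where $\mathrm I_t$ stretches $\lambda$ in two orthogonal directions, independent of $t$, by the factors
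\begin{equation}\label{stretch}
\cosh t\pm e^{-t}\Vert\phi\Vert .
\end{equation}
See \cite{Eps84,KS08}. For $t>\log2$ these factors and their $t$-derivatives are positive.

\textbf{Renormalized volume.} Let $\rho$ be a boundary defining function with $|d\log\rho|=1$ near the conformal boundary, such that $\rho^2$ times the metric of $N$ induces $\lambda^2$ there. These conditions determine $\rho$ near the boundary. Following \cite{GMR}, set
\[
V_R(N)=\mathrm{FP}_{z=0}\int_N\rho^z\,d\!\vol\;-\;\tfrac{\log2}{2}\,a(N),
\]
where a region of finite volume contributes its volume. The last term makes $V_R$ vanish on Fuchsian manifolds and agree with the $W$-volume definition of \cite{KS08}. Since $a$ will be shown to be additive, Theorem \ref{continuity} holds with or without this term. On $QF(M)$ the function $V_R$ is smooth, and for a Beltrami differential $\mu$ on the conformal boundary
\begin{equation}\label{variation}
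dV_R(\mu)=\Re\int_{\Omega/\Gamma}\phi\mu .
\end{equation}
This is due to \cite{TT03,KS08}; we use the normalization of \cite{BBP}.

\textbf{Gromov norm.} Let $v_3$ be the volume of the regular ideal tetrahedron. The Gromov norm $\Vert\cdot\Vert$ is additive under cutting along incompressible tori, vanishes on Seifert manifolds, and equals $\vol/v_3$ on hyperbolic manifolds of finite volume \cite{Thu,Som81}. If some cusps of a finite volume hyperbolic manifold $W$ are filled along slopes tending to infinity, the fillings are eventually hyperbolic, and their volumes are strictly less than $\vol(W)$ and tend to it \cite[Chapters 5, 6]{Thu}.

\section{Cores bounded by Epstein surfaces}\label{sec:cores}

For a continuum $\Lambda$, define a function on $\HH$ by
\[
u(x)=\sup_{\xi\in\Omega}\log\frac{\nu_x(\xi)}{\lambda(\xi)},
\]
with $u=-\infty$ if $\Omega$ is empty. As a supremum of Busemann functions, $u$ is $1$-Lipschitz.

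\begin{lem}\label{level}
There is a universal $t_0$ with the following properties.
\begin{enumerate}
\item $\Ep$ is a diffeomorphism from $\Omega\times(t_0,\infty)$ onto $\{u>t_0\}$, and $u(\Ep_t(\xi))=t$.
\item For $t>t_0$ the set $\{u\le t\}$ is convex, and $\Nb_{t-t_0}(H)\subset\{u\le t\}\subset\Nb_t(H)$.
\item If continua $\Lambda_n$ converge to $\Lambda$ in the Hausdorff topology, then $e^{u_n}\to e^u$ locally uniformly, and $u_n\to u$ locally in $C^1$ on $\{u>t_0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\xi\in\Omega$, apply a M\"obius map so that $\xi=0$ and the Riemann map of its component is $f(z)=z+O(z^3)$. Since $1/f(1/z)=z+O(1/z)$ is univalent, it omits only values of modulus at most $2$. So this component contains $\{|w|<1/2\}$. There $G=f^{-1}=w+O(w^3)$ is bounded by $1$, and $\lambda=2|G'|/(1-|G|^2)$. Hence $\lambda(0)=2$, $d\lambda(0)=0$ and $\Ep_t(0)=(0,e^{-t})$. We claim that for a universal $K\ge4$,
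\begin{equation}\label{lower}
\lambda(w)\ge\frac{2}{1+K|w|^2}\qquad\text{on all of }\Omega .
\end{equation}
Near $0$ this follows from $\lambda\ge2|G'|$ and Cauchy's estimates. In the coordinate $1/w$, the continuum $\Lambda$ lies in the disk of radius $2$. It has diameter at least $1$, as otherwise the Schwarz lemma would give $\lambda(0)<2$. So it contains three points at mutual distance at least $1/2$. Comparing with the hyperbolic metric of their complement, we see that $\lambda$ is at least a universal multiple of the spherical metric. This gives \eqref{lower} away from $0$.

Put $t_0=\frac12\log K$. For $t>t_0$ and $x=(0,e^{-t})$, \eqref{lower} gives
\[
\frac{\nu_x(w)}{\lambda(w)}\le e^t\,\frac{1+K|w|^2}{1+e^{2t}|w|^2}<e^t\qquad(w\ne0).
\]
Thus $u(\Ep_t(\xi))=t$ and the supremum is attained only at $\xi$, so $\Ep$ is injective on $\Omega\times(t_0,\infty)$. Conversely, $\lambda$ blows up at $\Lambda$, so the supremum defining $u(x)$ is attained at some $\xi$, and then $x=\Ep_{u(x)}(\xi)$. By \eqref{stretch}, $\Ep$ is a local diffeomorphism. This proves (1).

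By \eqref{stretch} the level surfaces in $\{u>t_0\}$ are convex and equidistant. Hence $\max(u,t)$ is a convex function for $t>t_0$. The point $(0,e^{-t})$ lies under the hemisphere over $\{|w|<1/2\}$, so it is not in $H$. Therefore $u\le t_0$ on $H$, which gives the first inclusion in (2). If $x\notin H$, the support plane at the point of $H$ nearest to $x$ bounds a round disk in $\Omega$, and the Schwarz lemma for this disk gives $u(x)\ge d(x,H)$. This is the second inclusion.

For (3), extend $\nu_x/\lambda$ by zero on $\Lambda$, and let $\xi_n\to\xi$. If $\xi\in\Omega$, then $\lambda_n(\xi_n)\to\lambda(\xi)$ by Carath\'eodory's kernel theorem. If $\xi\in\Lambda$, choose three points of $\Lambda_n$ converging to distinct points, one of them $\xi$. Comparison with their complement gives $(\nu_x/\lambda_n)(\xi_n)\to0$. So $\nu_x/\lambda_n\to\nu_x/\lambda$ uniformly on the sphere, locally uniformly in $x$. On $\{u>t_0\}$ the gradient of $u$ is the unit vector pointing to the unique maximum point, so the gradients converge too.
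\end{proof}

For admissible $N$ and $t>t_0$, put $N^t=\{u\le t\}/\Gamma$. It has finite volume by Lemma \ref{level}(2).

\begin{prop}\label{formula}
For admissible $N$ and $t>t_0$,
\begin{equation}\label{volume}
\vol(N^t)=V_R(N)+\Big(\frac t2+\frac{\sinh2t}{4}\Big)a(N)+\frac{e^{-2t}}{2}\,q(N).
\end{equation}
If $q(N)=0$, then $C_N$ has totally geodesic boundary and $V_R(N)=V_C(N)$.
\end{prop}

\begin{proof}
By Lemma \ref{level}(1) and \eqref{stretch}, we can take $\rho=2e^{-u}$ outside $N^t$, and the level surface $\{u=r\}$ in $N$ has area $a\cosh^2r-qe^{-2r}$. Now \eqref{volume} follows from
\[
\mathrm{FP}_{z=0}\int_t^\infty(2e^{-r})^z\big(a\cosh^2r-qe^{-2r}\big)\,dr=\frac{\log2-t}{2}\,a-\frac{\sinh 2t}{4}\,a-\frac{e^{-2t}}2\,q .
\]
If $q=0$, the components of $\Omega$ are round disks. Then $N^t=\Nb_t(C_N)$, which has volume $V_C(N)+a\int_0^t\cosh^2r\,dr$.
\end{proof}

In particular, $V_R$ is bounded below on $QF(M)$. Also, by Lemma \ref{level}(2), an upper bound for $V_R$ on a subset of $QF(M)$ bounds $\vol(\Nb_r(C_N))$ there for each $r$.

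\section{Geometrically finite limits}\label{sec:limits}

In this section $M_n=\HH/\Gamma_n\in QF(M)$ is a sequence with $V_R(M_n)$ bounded above, and $C_n$ is the convex core of $M_n$. The $\epsilon$-thin part consists of the points on essential loops of length less than $\epsilon$. Fix $\epsilon_0\le1/5$ with $2\epsilon_0$ below the Margulis constant. Recall that an element of complex length $\alpha+i\theta$ moves points at distance $r$ from its axis by the amount $d$ given by
\begin{equation}\label{displacement}
\sinh^2(d/2)=\cosh^2r\,\sinh^2(\alpha/2)+\sinh^2r\,\sin^2(\theta/2).
\end{equation}

Let $\Sigma_n$ be a maximal $\epsilon_0/2$-separated subset of the $\epsilon_0$-thick part of $C_n$. Since $\vol(\Nb_1(C_n))$ is bounded, so is the cardinality of $\Sigma_n$. For the same reason the injectivity radius is bounded above on $C_n$, because every point of the hull is the start of a ray in the hull.

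\begin{lem}\label{tight}
For each $r$ there is a constant $c_r$ such that, for all $n$ and $D$,
\[
\vol\big(\Nb_r(C_n)\setminus\Nb_D(\Sigma_n)\big)\le c_re^{-D}.
\]
Consequently, for fixed $r$ and $\epsilon$, the $\epsilon$-thick points of $\Nb_r(C_n)$ are at bounded distance from $\Sigma_n$.
\end{lem}

\begin{proof}
Distinct lifts of $\epsilon_0$-Margulis tubes are at least $\epsilon_0$ apart. So a lift of $p\in\Sigma_n$ is at distance less than $\epsilon_0/2$ from at most one of them. Let $\sigma_p$ be the perpendicular from this lift of $p$ to the axis of that tube, parametrized by arclength. If there is no such tube, let $\sigma_p$ be just the point.

Some element stabilizing the tube moves $\sigma_p(0)$ by at most $2\epsilon_0$. By \eqref{displacement} it moves $\sigma_p(j)$ by at most $4\sinh(\epsilon_0)e^{-j}\le e^{-j}$. So at least $e^j$ of its powers move $\sigma_p(j)$ by at most $1$. Hence the ball of radius $R$ about $\sigma_p(j)$ in $M_n$ has volume at most $e^{-j}$ times that of a ball of radius $R+1$ in $\HH$.

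We claim that every $x\in C_n$ is within a universal distance of the image of some $\sigma_p$. This is clear if $x$ is thick, so let $x$ lie in a tube. There is a perpendicular from the axis to a limit point which passes, in $M_n$, within a universal distance of $x$. Indeed, if $x$ is within distance $2$ of the axis, any such perpendicular will do. Otherwise normalize so that the axis joins $0$ to $\infty$ and $x=(1,s)$, where $s<1/2$. As $x$ is in the hull, the disk $|z-1|\le s$ contains a limit point, and we use that one. The perpendicular lies in the hull, so it leaves the tube within $\epsilon_0/2$ of a lift of some $p\in\Sigma_n$. By convexity of distance, its part inside the tube stays within $\epsilon_0/2$ of the corresponding lift of $\sigma_p$. This proves the claim.

Thus $\Nb_r(C_n)$ is covered by the balls of radius $R=r+c$ about the points $\sigma_p(j)$, $j=0,1,2,\dots$, with $c$ universal. Only those with $j\ge D-R$ can leave $\Nb_D(\Sigma_n)$, and summing their volumes gives the estimate. The last assertion follows because an $\epsilon$-thick point is the center of a ball of definite volume.
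\end{proof}

\begin{lem}\label{limitset}
Normalize $\Gamma_n$ so that a fixed point $o\in\HH$ lies in its hull and has injectivity radius bounded below. Then a subsequence converges geometrically to a group $\Gamma$ such that $\HH/\Gamma$ is admissible, and $\Lambda(\Gamma_n)\to\Lambda(\Gamma)$.
\end{lem}

\begin{proof}
We follow \cite[Proposition 2.4]{McM96}. Pass to a subsequence so that $\Gamma_n\to\Gamma$, which is discrete and torsion free, and $\Lambda(\Gamma_n)\to\Lambda'$. The set $\Lambda'$ is connected and $\Gamma$-invariant. It is not a point, as its hull contains $o$. The injectivity radius of $\Gamma$ is bounded along the rays from $o$ to $\Lambda'$, whereas it is unbounded along any ray to $\Omega(\Gamma)$. So $\Lambda'\subset\Lambda(\Gamma)$. Hence $\Gamma$ is non-elementary, and $\Lambda'=\Lambda(\Gamma)$ by minimality of the limit set. The hulls and the Dirichlet domains centered at $o$ converge, so by Fatou's lemma the $1$-neighbourhood of the limiting convex core has finite volume.
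\end{proof}

For geometrically finite $N$, let $\overline N$ be the associated compact pared manifold. Its parabolic locus consists of a torus for each rank-$2$ cusp and an annulus for each rank-$1$ cusp.

\begin{defi}\label{additive}
Let $N_1,\dots,N_k$ be admissible, with non-empty conformal boundaries. We call $N_1\sqcup\dots\sqcup N_k$ the \emph{additive geometric limit} of $M_n$ if the following hold.
\begin{enumerate}
\item There are base points $p_n^i$, with mutual distances tending to infinity, such that $(M_n,p_n^i)\to N_i$ geometrically. Every non-elementary geometric limit of a subsequence is one of the $N_i$.
\item For large $n$, the manifold $M$ is obtained from $\overline N_1\sqcup\dots\sqcup\overline N_k$ by attaching disjoint solid tori along the whole parabolic locus. Their cores are geodesics of $M_n$ with lengths tending to $0$. Each solid torus is attached along its entire boundary (\emph{drilling}), along a single longitudinal annulus (\emph{pinching}), or along annuli that are essential in $M$ (\emph{cutting cylinders}).
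\end{enumerate}
\end{defi}

\begin{prop}\label{limits}
A subsequence of $M_n$ has an additive geometric limit, with base points $p_n^i\in\Sigma_n$ such that $\Sigma_n$ stays at bounded distance from $\{p_n^1,\dots,p_n^k\}$.
\end{prop}

\begin{proof}
Pass to a subsequence along which $\Sigma_n$ has constant cardinality and each distance between its points is bounded or tends to infinity. Choose one point $p_n^i$ from each bounded cluster, and let $N_i$ be given by Lemma \ref{limitset}. If some other base points give a non-elementary limit, they are uniformly thick and stay at bounded distance from a closed geodesic. By Lemma \ref{tight} they stay at bounded distance from $\Sigma_n$. This proves (1).

Fix $t>t_0$. By Lemma \ref{level}(1), $M_n^t$ is homeomorphic to $M$. Put a cusp of $N_i$ at $\infty$. As $s\to\infty$, the rescaled limit sets $\Lambda/s$ converge to the sphere in rank $2$ and to a line in rank $1$. For a line, $u$ is the distance to a vertical plane. So by Lemma \ref{level}, all sufficiently deep horospherical sections of the cusp either lie inside $N_i^t$ or cross $\partial N_i^t$ transversally and meet $N_i^t$ in a compact annulus. Choose $\epsilon<\epsilon_0$ so small that the $\epsilon$-thin parts of the $N_i$ are cusps of this depth and no closed geodesic in them has length $\epsilon$. Then the $\epsilon$-thick part of $N_i^t$ is a copy of $\overline N_i$.

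Near $p_n^i$, the lifted $\epsilon$-tubes of $M_n$ converge smoothly to the lifted cusps of $N_i$, and $\partial M_n^t$ converges in $C^1$ to $\partial N_i^t$ by Lemma \ref{level}(3). By transversality, for large $n$ the approximating maps can be perturbed to identify $\overline N_i$ with a component of the $\epsilon$-thick part of $M_n^t$. There are no other components, by Lemma \ref{tight}. The rest of $M_n^t$ consists of its intersections with the $\epsilon$-tubes. Each is the quotient of a convex neighbourhood of an axis by a cyclic group, hence a solid torus. The cores have length tending to $0$, since the tubes converge to cusps. No $\overline N_i$ is bounded by cusp tori alone, because $\partial M\neq\emptyset$.

A nontrivial loop in $N_i$ is nontrivial in $M_n$ for large $n$. Hence the attaching annuli are incompressible, and $\pi_1(\overline N_i)$ has non-abelian image in $\pi_1(M)$. If an attaching annulus is boundary parallel, it cuts off a solid torus in which it is longitudinal. This solid torus contains no $\overline N_i$, so we are in the pinching case. All other attaching annuli are essential.
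\end{proof}

\section{Additive continuity of the renormalized volume}\label{sec:continuity}

\begin{theorem}\label{continuity}
Let $M_n\in QF(M)$ be a sequence for which $V_R(M_n)$ converges, or is merely bounded above. After passing to a subsequence, $M_n$ has an additive geometric limit $N_1\sqcup\dots\sqcup N_k$ and
\[
\lim_{n\to\infty}V_R(M_n)=\sum_{i=1}^kV_R(N_i).
\]
Moreover, $a(M_n)=\sum_ia(N_i)$ and $q(M_n)\to\sum_iq(N_i)$.
\end{theorem}

\begin{proof}
Take the limit from Proposition \ref{limits}, with base points $p^i\in N_i$, and fix $t>t_0$. For every $D$,
\[
\vol\big(M_n^t\cap B(p_n^i,D)\big)\longrightarrow\vol\big(N_i^t\cap B(p^i,D)\big).
\]
This is dominated convergence in a ball of $\HH$: the Dirichlet domains converge, $e^{u_n}\to e^u$ by Lemmas \ref{limitset} and \ref{level}(3), and $\{u=t\}$ has measure zero. For large $n$ the $k$ balls $B(p_n^i,D)$ are disjoint. By Lemma \ref{tight}, the part of $M_n^t\subset\Nb_t(C_n)$ outside them has volume $O(e^{-D})$, uniformly in $n$. Therefore
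\[
\vol(M_n^t)\longrightarrow\sum_i\vol(N_i^t)\qquad\text{for every }t>t_0 .
\]
The functions $1$, $\frac t2+\frac14\sinh2t$ and $e^{-2t}$ are linearly independent. So by \eqref{volume}, each of $V_R$, $a$ and $q$ is a fixed linear combination of the volumes at three values of $t$. Since $a(M_n)$ is constant, the theorem follows.
\end{proof}

\section{Small deformations of minimizing sequences}\label{sec:deform}

Let $\V=\inf_{QF(M)}V_R$, and call $M_n$ \emph{minimizing} if $V_R(M_n)\to\V$. For such a sequence we choose $\eta_n>0$ with $\eta_n\to0$ and $\eta_n^2\ge V_R(M_n)-\V$. If $|\mu|\le1$, the deformation with Beltrami coefficient $s\mu$ has dilatation at most $(1+s)/(1-s)$. So at $s=0$ it changes $d_T$ at rate at most $1$, and the length $\ell$ of a boundary geodesic at rate at most $2\ell$.

\begin{lem}\label{geodesic}
Every non-elementary geometric limit $N$ of a minimizing sequence has $q(N)=0$ and $V_C(N)\le\V$.
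\end{lem}

\begin{proof}
Let $M_n'$ minimize the proper function $V_R+\eta_nd_T(\cdot,M_n)$. Then $V_R(M_n')\le V_R(M_n)$ and $d_T(M_n',M_n)\le\eta_n$. Applying \eqref{variation} at $M_n'$ with $\mu=-\bar\phi/|\phi|$ gives $\int|\phi|\le\eta_n$, so $q(M_n')\le\frac32\eta_n\to0$. By Theorem \ref{continuity} and Proposition \ref{formula}, a subsequence of $M_n'$ has an additive limit whose components have $q=0$ and whose convex core volumes add up to $\V$. The normalized quasiconformal conjugacies from $M_n$ to $M_n'$ tend to the identity. Hence $N$ is also a geometric limit of $M_n'$, and it is one of these components.
\end{proof}

We next show that a pinched curve can be reopened with a gain in $V_R$. Let $\gamma$ be a closed curve on $\partial M$ representing a primitive element $g\in\pi_1(M)$. For a structure in $QF(M)$, let $\ell$ be its length in the conformal boundary, and let $\Omega_0$ be the corresponding $g$-invariant component of $\Omega$. Put the repelling and attracting fixed points of $g$ at $0$ and $\infty$. Then $\Omega_0$ is uniformized by $e^F$, where $F$ is univalent on the strip $S=\{0<\Im\zeta<\pi\}$ and
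\[
F(\zeta+\ell)=F(\zeta)+L .
\]
Here $L$ is the complex length of $g$. The map $F$ embeds $S/\ell\Z$ as an annulus $A$ in the torus $T=\C/(L\Z+2\pi i\Z)=\C^*/\langle g\rangle$. The Gardiner--Miyachi formula (\cite{Miy03}; see \cite[Section 2.1]{BBP}) says that
\begin{equation}\label{gardiner}
dL(\mu)=\frac1\pi\int_T\mu,
\end{equation}
where $\mu$ is lifted to $\Omega$ and written in the flat coordinate of $T$.

After dividing this coordinate by $L$, the torus $T$ is a cylinder of circumference $1$ and height $h=\Re(2\pi/L)$ with its ends glued. The annulus $A$ goes around it horizontally and has modulus $\pi/\ell$. Hence the \emph{defect}
\[
\Delta=h-\pi/\ell
\]
is non-negative, and $|L|\le2\ell$ (Bers' inequality). The quantities $\ell$, $L$ and $\Delta$ are smooth functions on $QF(M)$. In the next two lemmas, $Y_n\in QF(M)$ and $\gamma_n$ are such that \emph{$\ell\to0$ and $\Delta$ is bounded}. We omit the index $n$ from the associated objects.

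\begin{lem}\label{descent}
For large $n$ there is a Beltrami differential $\mu$ on the conformal boundary of $Y_n$ with $|\mu|\le1$, $\;dV_R(\mu)\le-\ell$ and $\Re dL(\mu)>0$.
\end{lem}

\begin{proof}
Write $c=L/\ell=|c|e^{i\theta}$. Since $2\Re(1/c)=1+\Delta\ell/\pi\to1$, we have $|c|=(2+o(1))\cos\theta$.

By Koebe's theorem, $F''/F'$ is uniformly bounded on each closed substrip of $S$. It is $\ell$-periodic, so all its limits are constant. Its integral over a period lies in $2\pi i\Z$ and is $O(\ell)$, so it vanishes for large $n$. Thus $F''/F'\to0$ on closed substrips. There the Schwarzian $SF$ tends to $0$, and $F'=(1+o(1))c$ because $c$ is the mean of $F'$ over a period. The chain rule for the Schwarzian gives
\[
\phi=\big(SF-\tfrac12F'^2+\tfrac12\big)\,d\zeta^2 .
\]

By the collar lemma, $B=\{\pi/8<\Im\zeta<7\pi/8\}/\ell\Z$ embeds in the conformal boundary for large $n$. Let $\mu=\overline{F'}/F'$ on $B$ and $\mu=0$ elsewhere. On $B$,
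\[
\Re(\phi\mu)=\tfrac12\big(\cos2\theta-|c|^2\big)+o(1)=-\tfrac12-\cos^2\theta+o(1).
\]
As $B$ has area $3\pi\ell/4$, formula \eqref{variation} gives $dV_R(\mu)\le-(3\pi/8-o(1))\ell\le-\ell$.

In the flat coordinate of $T$ we have $\mu=1$ on $F(B)$ and $|\mu|\le1$ elsewhere. The area of $F(B)$ is $(1+o(1))\frac{3\pi}4\ell|c|^2$ and that of $T$ is $2\pi\ell\Re c$. Their ratio tends to $3/4$, so \eqref{gardiner} gives $\Re dL(\mu)>0$.
\end{proof}

\begin{lem}\label{gap}
If $Y_n$ is also minimizing, then $\limsup\Delta\le2\V$.
\end{lem}

\begin{proof}
We may pass to subsequences, so assume that $\Delta$ converges. An essential annulus of modulus $m$ in $\C/\Z$ contains a horizontal cylinder of height $m-O(1)$ \cite[Theorem 2.1]{McM94}. Applied to $A$, this shows that the image of the limit set in $T$ lies in a horizontal cylinder of bounded height.

Normalize so that $z=1$ is a limit point, and use the M\"obius coordinate $z'=(z-1)/L$. As $L\to0$, it converges locally uniformly to the rescaled flat coordinate $(\log z)/L$, and $g$ converges to $z'\mapsto z'+1$. The point $o$ at height $1$ above $z'=0$ is in the hull, at distance $\log(1/|L|)+O(1)$ from the axis of $g$. Since $h\to\infty$, $L$ is a shortest vector of $L\Z+2\pi i\Z$. As $g$ is primitive, \eqref{displacement} shows that its $\epsilon_0$-tube has radius $\log(1/|L|)+O(1)$. So the injectivity radius at $o$ is bounded below, and Lemma \ref{limitset} gives a limit $N=\HH/\Gamma$ with convergence of limit sets.

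The set $\Lambda(\Gamma)\cap\C$ lies in a horizontal strip. Take the narrowest such strip, of width $w$. Then the image in $T$ of the limit set of $Y_n$ lies in a horizontal cylinder of height $w+o(1)$. The complementary cylinder meets $A$ and so lies in $A$. Hence $\Delta\le w+o(1)$.

The stabilizer of $\infty$ in $\Gamma$ preserves the strip, so it is generated by $z'\mapsto z'+\beta$ with $0<\beta\le1$. By Lemma \ref{geodesic}, the components of $\Omega(\Gamma)$ are round. Two are the half-planes outside the strip. The others are disks disjoint from their translates, so of radius at most $\beta/2$. The hull therefore contains all points above the strip of height greater than $\beta$. By Shimizu's lemma, the quotient of this region by the stabilizer embeds in $N$. Its volume is $w/2\beta$, so $w\le2V_C(N)\le2\V$.
\end{proof}

\begin{prop}\label{nopinch}
If $M_n$ is minimizing, the decomposition in Proposition \ref{limits} has no pinching for large $n$.
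\end{prop}

\begin{proof}
Suppose, along a subsequence, that one of the solid tori is attached along a single longitudinal annulus $P$. The core of $P$ represents a primitive element $g\in\pi_1(M)$. The boundary of the $\epsilon$-tube of $g$ is a flat torus. Based in $P$, it converges to the boundary of a rank-$1$ cusp, which is an infinite cylinder. The radius of the tube tends to infinity, so radial projection from this torus to $T=\C^*/\langle g\rangle$ is a similarity up to distortion $1+o(1)$. The perpendiculars from the axis to limit points lie in the hull, so they cross the torus in $P$, which has bounded diameter.

Scale $T$ so that the class of $P$ is horizontal of length $1$. Then $T$ has height $h\to\infty$, and the image of the limit set lies in a horizontal cylinder of bounded height. The rest of $T$ lies in $\Omega_0/\langle g\rangle$ for a $g$-invariant component $\Omega_0$ of $\Omega$. This gives a curve $\gamma_n$ on $\partial M$ with $\pi/\ell\ge h-O(1)$. That is, $\ell(M_n)\to0$ and $\Delta(M_n)$ is bounded.

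Fix $E$ larger than $2\V$ and than every $\Delta(M_n)$, and put $r_n=\Re L(M_n)>0$. Let $Y_n$ minimize the proper function
\[
\Phi_n=V_R+\eta_n\big(\ell+r_n\,d_T(\cdot,M_n)\big)
\]
on the closed set $Z_n=\{\Re L\ge r_n,\ \Delta\le E\}\subset QF(M)$, where all lengths refer to $\gamma_n$. From $\Phi_n(Y_n)\le\Phi_n(M_n)$ we see that $Y_n$ is minimizing and that $\ell(Y_n)\le\ell(M_n)+\eta_n\to0$. By Lemma \ref{gap}, $\Delta(Y_n)<E$ for large $n$. So the deformation of $Y_n$ in the direction given by Lemma \ref{descent} stays in $Z_n$ for a short time. Since $r_n\le\Re L\le2\ell$ at $Y_n$, it changes $\Phi_n$ at rate at most $-\ell+4\eta_n\ell$. This is negative for large $n$, contradicting the choice of $Y_n$.
\end{proof}

\section{Consequences}\label{sec:consequences}

We call $N$ \emph{Fuchsian} if its limit set is a round circle, so that $\overline N$ is a possibly twisted interval bundle. We call $N$ \emph{acylindrical} if the pared manifold $\overline N$ is. Let $DM$ be the double of $M$.

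\begin{theorem}\label{infimum}
We have
\[
\inf_{QF(M)}V_R=\frac{v_3}{2}\Vert DM\Vert .
\]
Every minimizing sequence has a subsequence with an additive geometric limit that is obtained from $M$ by cutting along essential cylinders only, with no drilling or pinching. Each component of this limit is either Fuchsian, or acylindrical with totally geodesic convex core boundary.
\end{theorem}

\begin{proof}
Let $M_n$ be minimizing, and take $N_1\sqcup\dots\sqcup N_k$ from Theorem \ref{continuity}. By Lemma \ref{geodesic} and Proposition \ref{formula}, each $C_{N_i}$ has totally geodesic boundary and $\V=\sum_iV_C(N_i)$.

Let $W_i$ be the double of $\overline N_i$ along the complement of the parabolic locus. If $N_i$ is Fuchsian, then $W_i$ is a circle bundle, $V_C(N_i)=0$, and $N_i$ has no rank-$2$ cusps. Otherwise the interior of $W_i$ is the double of $C_{N_i}$, a hyperbolic manifold of volume $2V_C(N_i)$. In particular $N_i$ is then acylindrical.

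Double the decomposition of Definition \ref{additive}(2). By Proposition \ref{nopinch}, for large $n$ all its annuli are essential, so they double to incompressible tori in $DM$. The solid tori attached along annuli double to Seifert manifolds. The remaining pieces $W_{i,n}$ are obtained from the $W_i$ by filling the two copies of each rank-$2$ cusp of $N_i$. The filling slopes tend to infinity, because any given slope is nontrivial in $M_n$ for large $n$. Hence, summing over the non-Fuchsian $N_i$, we have for large $n$
\[
v_3\Vert DM\Vert=\sum_i\vol(W_{i,n})\le\sum_i\vol(W_i)=2\V .
\]
The inequality is strict if some cusp is filled, and it tends to an equality as $n\to\infty$. But neither end of the display depends on $n$. So $v_3\Vert DM\Vert=2\V$ and no cusp is filled, which means that there is no drilling.
\end{proof}

\begin{cor}
A quasifuchsian manifold has $V_R\ge0$, with equality exactly when it is Fuchsian. If $M$ is acylindrical, every minimizing sequence converges geometrically to the structure whose convex core has totally geodesic boundary.
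\end{cor}

\begin{proof}
In the first case $DM$ is a product with a circle, so $\V=0$. If the value $0$ is attained, apply Lemma \ref{geodesic} to the constant sequence. In the second case there are no cutting cylinders. So every subsequence has a further subsequence converging to a structure on $M$ with totally geodesic boundary, and this structure is unique by Mostow rigidity for $DM$.
\end{proof}

\end{document}
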